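\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\const}{\mathrm{const}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\allowdisplaybreaks

\begin{document}

\title{The classical Hamiltonians with a third order integral of motion in 2D real Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve Drach's problem in the real Euclidean plane: we classify the real analytic potentials whose classical Hamiltonian has an integral of third order in the momenta. No separation of variables, further integral or Ansatz is assumed. Such a potential either has one of five separable forms or belongs to one of six families. These are the Calogero, Toda, Holt and Fokas--Lagerstrom potentials, the spiral potential of Drach, and a family homogeneous of degree $-3$. The known list of nonseparable systems is therefore complete.
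\end{abstract}

\section{Introduction}

Consider the classical Hamiltonian
\begin{equation}\label{H}
H=\tfrac12(p_1^2+p_2^2)+V(x,y),
\end{equation}
with $V$ real analytic on a domain of the Euclidean plane $E_2$. An integral of order $n$ is a polynomial of degree $n$ in the momenta that Poisson commutes with $H$. Integrals of order one and two are completely understood. They exist exactly when the Hamilton--Jacobi equation separates in Cartesian, polar, parabolic or elliptic coordinates \cite{Darboux,Hiet}.

The study of order three was begun in 1935 by Drach \cite{Drach}, who found ten complex families. Further examples and methods are due to Fokas and Lagerstrom \cite{FL}, Holt \cite{Holt}, Thompson \cite{Thompson} and Karlovini and Rosquist \cite{KR}. Lists of the known systems are given in \cite{Hiet,KR,Tsig,MT}.

The determining equations have been solved completely under additional hypotheses. Thus $V$ has been assumed to allow a first order integral \cite{GW}, or to separate in Cartesian \cite{Gravel}, polar \cite{TW} or parabolic \cite{PPW} coordinates. Post and Winternitz \cite{PW} solved them for potentials linear in $y$, and so obtained the nonseparable superintegrable potential $yx^{-2/3}$ and its quantum version. The general classification is stated as an open question in the review \cite[Section 5.3]{MPW}.

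This article settles that question for classical systems in $E_2$. The result is Theorem 1 in Section 4.3.

Our starting point is Holt's observation that the linear part of the integral is governed by one function $M$, the sum of a polynomial and a function of $V$. After removing five degenerate cases in Section 3, we show that a solution can be followed into the complex domain until $M$ vanishes. We then prove that this happens along a straight line, and that such a line forces separation of variables. The last step is carried out in the Appendix.

\section{Third order integrals}

\subsection{Determining equations}

The even and odd parts of an integral are conserved separately, so we may take
\[
X=\tfrac13A(\mathbf p,\mathbf p,\mathbf p)+g\cdot\mathbf p .
\]
Here $A(\mathbf p,\mathbf p,\mathbf p)$ is a nonzero real cubic form in $p_1,p_2$ and $L=xp_2-yp_1$ with constant coefficients. The remaining conditions for $\{H,X\}=0$ are \cite{Hiet,GW}
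\begin{equation}\label{det}
\tfrac12(\partial_ig_j+\partial_jg_i)=A_{ijk}\,\partial_kV,\qquad g\cdot\nabla V=0 .
\end{equation}

Put $B=\frac13\partial_LA$, $C=\frac12\partial_LB$ and $D=\partial_LC$. Let $t=(\cos\theta,\sin\theta)$, $n=(-\sin\theta,\cos\theta)$ be a moving frame with dual forms $\omega^t,\omega^n$. Subscripts $t,n$ denote derivatives. We write $A_j,B_j,C_j$ for the components with $j$ arguments $n$ and the other arguments $t$. Then
\begin{equation}\label{kill}
dA_j=jB_{j-1}\,\omega^t-(3-j)B_j\,\omega^n+\bigl((3-j)A_{j+1}-jA_{j-1}\bigr)d\theta ,
\end{equation}
and the same holds with $(A,B,3)$ replaced by $(B,C,2)$ or $(C,D,1)$. Hence there is a real polynomial $P$ with $P_t=-(A_1+A_3)$ and $P_n=A_0+A_2$ in every frame.

Let $V$ be nonconstant. Near a generic point we use the \emph{adapted frame}, in which $\nabla V=\rho n$ and $g=Gt$. With $\kappa=\theta_t$ and $\eta=\theta_n$ we have $[\partial_t,\partial_n]=-\kappa\partial_t-\eta\partial_n$, so $\rho_t=-\eta\rho$. Equations \eqref{det} become
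\begin{equation}\label{frame}
G_t=\rho A_1,\qquad G\eta=\rho A_3,\qquad G_n+\kappa G=2\rho A_2 .
\end{equation}
The function $M=G/\rho$ satisfies $M_t=A_1+A_3=:\gamma$. This gives Holt's reduction \cite{Holt,Hiet}
\[
g=M\,(V_y,-V_x),\qquad M=U-P,\qquad U=\phi(V).
\]

We call $A$ a \emph{cube} if it is a multiple of the cube of a Killing vector. This is the case as soon as $A$ is the cube of a linear form at each point, for instance if $M\equiv0$. For $M\not\equiv0$ put $\lambda=1/M$ and $\mu=U_n$. Then \eqref{kill} and \eqref{frame} give
\begin{gather}
\eta=\lambda A_3,\qquad (\log G)_t=\lambda A_1,\qquad \mu_t=-\lambda A_3\mu,\qquad M_n=\mu-A_0-A_2,\label{teq}\\
(\log G)_n=2\lambda A_2-\kappa,\qquad (A_3)_n=-3\lambda A_2A_3 .\label{neq}
\end{gather}
The opposite signs in \eqref{neq} will be used several times.

\subsection{Complex coordinates}

Let $z=x+iy$, $w=x-iy$ and $\epsilon=\frac12(1,i)$. Then $A(\epsilon,\epsilon,\epsilon)=-\frac{3i}4a(z)$ and $A(\epsilon,\epsilon,\bar\epsilon)=-\frac i4P_w$, where $a$ is a polynomial of degree at most 3. Let $b(w)$ be its conjugate. We have $P_{ww}=-a'$ and $P_{zz}=-b'$, so $P$ has degree at most two in each of $z,w$. The traceless part of \eqref{det} is
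\begin{equation}\label{cx}
2(MV_w)_w=P_wV_w+3aV_z,\qquad 2(MV_z)_z=P_zV_z+3bV_w ,
\end{equation}
and the usual linear compatibility condition of \eqref{det} is
\begin{equation}\label{lin}
3aV_{zzz}-P_wV_{zzw}+P_zV_{zww}-3bV_{www}+8a'V_{zz}-8b'V_{ww}+6a''V_z-6b''V_w=0 .
\end{equation}
Solving \eqref{cx} for $V_{zz},V_{ww}$ and substituting in \eqref{lin}, we find
\begin{multline}\label{comp}
4\phi'(P_wV_z-P_zV_w)(V_{zw}+\lambda\phi'V_zV_w)+(6\lambda\phi'^2-2\phi'')\,\Delta(V_z,V_w)\\
+\lambda\phi'Q(V_z,V_w)+\tfrac32\lambda(KV_z-\bar KV_w)=0 .
\end{multline}
Here $Q$ is a quadratic form with coefficients polynomial in $z,w,M$, whose expression is not needed, and
\begin{align*}
\Delta(u,v)&=3au^3-P_wu^2v+P_zuv^2-3bv^3,\\
K&=20aP_z^2-2P_zP_w^2-18abP_w+2M(9a'P_z-11ab'-P_wP_{zw})+8a''M^2 .
\end{align*}
The bar exchanges $z$ with $w$ and $a$ with $b$. Up to nonzero constant factors, $\Delta(V_z,V_w)$ is $\rho^3A_1$ and $P_wV_z-P_zV_w$ is $\rho\gamma$.

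\subsection{Characteristic curves}

Let $\Gamma$ be a nonisotropic complex curve with arc length $\sigma$, curvature $\kappa$ and normal distance $s$. Put $h=1-\kappa s$. In the frame \emph{of the curve}, with $g=g^tt+g^nn$, equations \eqref{det} read
\begin{equation}\label{normal}
\begin{aligned}
\partial_sg^n&=A_3V_s+A_2V_\sigma/h, &\quad \partial_sg^t+(\kappa g^t+\partial_\sigma g^n)/h&=2A_2V_s+2A_1V_\sigma/h,\\
\partial_\sigma g^t-\kappa g^n&=hA_1V_s+A_0V_\sigma, & hg^nV_s+g^tV_\sigma&=0 .
\end{aligned}
\end{equation}
We call $\Gamma$ \emph{characteristic} if $A_1=0$ on it in this frame. On such a curve we write
\[
c=A_0,\qquad q=A_2,\qquad p=A_3,\qquad \beta=2q-c,\qquad Y=\kappa^2\beta^3 .
\]
(The quantity $Y$ is analogous to the Hessian used for integrable billiards in \cite{BM}.) By \eqref{kill}, $c$ is constant and
\begin{equation}\label{char}
\begin{gathered}
B_0=-\kappa\beta,\quad B_0'=2\kappa B_1,\quad q'=2B_1+\kappa p,\quad p'=3B_2-3\kappa q,\\
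B_1'=C_0+\kappa(B_2-B_0),\quad B_2'=2C_1-2\kappa B_1,\quad C_0'=\kappa C_1,\quad C_1'=D-\kappa C_0 .
\end{gathered}
\end{equation}
In particular, on $\Gamma$,
\begin{equation}\label{char2}
\partial_sA_0=3\kappa\beta,\qquad \partial_sA_1=\kappa p-q',\qquad \kappa^2p=\kappa'\beta+\tfrac32\kappa\beta',\qquad Y'=2\kappa^3\beta^2p .
\end{equation}
If $\Gamma$ is the line $x=0$, we take $\sigma=y$ and $s=x$. Then $p$ and $q$ are polynomials of degrees at most 3 and 2, and
\begin{equation}\label{line}
A_3=p,\quad A_2=q-\tfrac13xp',\quad A_1=-xq'+\tfrac16x^2p'',\quad A_0=c+\tfrac32x^2q''-\tfrac16x^3p''' .
\end{equation}

\begin{lemma}\label{mirror}
A characteristic curve with $p=0$ is a line or a circle. In the second case $A$ is invariant under rotations about the centre.
\end{lemma}

\begin{proof}
Here $Y$ is constant. If $\kappa$ is a nonzero constant, so that $\Gamma$ is a circle, all components in \eqref{char} are constant and $A$ is invariant.

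Suppose $\kappa$ is not constant. Then $\beta=\beta_0\kappa^{-2/3}$, and \eqref{char} gives
\[
C_1=\tfrac1{12}(3c-\beta)\kappa',\qquad C_0=\tfrac1{16}(2c-\beta)\kappa^2+\const,\qquad
\tfrac14\beta''=(\tfrac58c+\tfrac{23}{16}\beta)\kappa^2+\const .
\]
If $\beta_0=0$, then $c=0$ and $A=0$. Otherwise $\beta'^2=-\frac52c\beta\kappa^2-\frac{23}2\beta^2\kappa^2+O(1)$ as $\kappa\to\infty$. So $C_0^2+C_1^2$ grows like $\kappa^{14/3}$ if $c\ne0$, and like $(\frac1{256}-\frac{23}{128})\beta_0^2\kappa^{8/3}$ if $c=0$. But $(C_0^2+C_1^2)'=2DC_1$ shows that it is $O(\kappa)$.
\end{proof}

\section{Degenerate solutions}

In each subsection the cases treated before it are excluded. Polar coordinates are $(r,\vartheta)$, and additive constants in $V$ are ignored.

\subsection{Leading terms that are cubes}

Let $A=p_2^3$. The linear equations give $g=(f,\,h-xf')$ and $V=h-xf'+u(x)$, with $f,h$ functions of $y$. If $f'=0$, then $V$ separates in Cartesian coordinates. Otherwise $g\cdot\nabla V=0$ gives $u'=-u_2x^2+u_1x-u_0$ with
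\[
f'f''=u_2f,\qquad (hf')'=u_1f,\qquad hh'=f(f'+u_0).
\]
If $u_2=0$, then $f$ is linear, $u_1=0$ and $V$ is a quadratic polynomial, which separates after a rotation. If $u_2\ne0$, translate $x$ so that $u_1=0$. Then $h=h_0/f'$ and $f'+u_0=-h_0^2u_2/f'^4$. So $f'$ is constant, a contradiction.

Let $A=L^3$. The linear equations give
\begin{equation}\label{polar}
X=\tfrac13L^3+fp_r+\Bigl(\frac{f'}r+h\Bigr)L,\qquad V=\frac S{r^3}+\frac h{r^2}+u(r),
\end{equation}
where $f=F'$ and $S=F''+F$, and $F,h$ are functions of $\vartheta$. If $f=0$, then $hh'=0$ and $V$ is central. Otherwise $g\cdot\nabla V=0$ gives $u=u_1/r+u_2/r^2$, after absorbing a multiple of $r^{-3}$ in $F$, and
\begin{equation}\label{pol3}
f'S'=3fS,\qquad f'h'+hS'=2f(h+u_2),\qquad hh'=u_1f .
\end{equation}
There are three cases.
\begin{itemize}
\item If $h=0$, then $u=0$ and the first equation integrates to $F''^2-2F'^2-3F^2=\const$.
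\item If $h$ is a nonzero constant, then $u_1=0$ and $S'=\nu f$ with $\nu=2(h+u_2)/h$. Hence $\nu f'=3S$ and $\nu(\nu-4)=0$. So $V$ is central, or $V=S/r^3+2h/r^2$ with $S''=3S$.
\item If $h$ is not constant, take it as the independent variable. From $S=f'+h^2/2u_1+\const$ and the second equation, $S$ and $f'$ are Laurent polynomials in $h$ with leading terms $5h^2/6u_1$ and $h^2/3u_1$. This violates the first equation.
\end{itemize}

\subsection{Straight gradient lines: $A_3\equiv0$}

Here $\eta=0$ and $\rho_t=0$, so $V=f(s)$, where $s$ is the distance to a curve. We claim that the curve is a line or a circle, so that $V$ depends only on $x$ or only on $r$.

If not, its radius of curvature $R(\theta)$ is nonconstant. Put $\ell=R-s=1/\kappa$. By \eqref{kill}, $B_2=\kappa A_2$ and $\partial_sA_2=-B_2$, so $A_2=m(\theta)\ell$. Then \eqref{frame} gives
\[
G=\ell\,(2mf+m_1(\theta)),\qquad G_\theta=\ell A_1f' .
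\]
Since $G\not\equiv0$, the second relation is a nontrivial linear equation for $f$ with coefficients polynomial in $s$. So $f$ continues analytically to $s=R(\theta)$ for generic $\theta$. Expanding there, we get $2mf(R)+m_1=0$, hence $m\neq0$, and then $A_1=-4mR'$ at $\ell=0$.

On the other hand \eqref{kill} gives $(A_2)_t+(A_1)_n+2\kappa A_1=0$, so $A_1=-\frac12mR'$ at $\ell=0$. This is a contradiction.

\subsection{The case $\gamma\equiv0$}

First let $P$ be constant. After a rotation and a rescaling of $X$, $A=3p_1^2p_2-p_2^3$. Let $e_1=(1,0)$, $e_2,e_3$ be unit vectors at mutual angles $2\pi/3$, and put $\ell_j=e_j\cdot(x,y)$. By \eqref{lin}, $V=\sum V_j(\ell_j)$. The linear equations give
\begin{equation}\label{X3}
X=p_1^2p_2-\tfrac13p_2^3+2\sum V_j(\ell_j)\,e_j^\perp\cdot\mathbf p ,
\end{equation}
where an additional Killing vector has been absorbed by adding to the $V_j$ affine functions with sum zero. The condition $g\cdot\nabla V=0$ says that the determinant with columns $(1,V_j,V_j')$ vanishes when $\ell_1+\ell_2+\ell_3=0$.

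This equation was solved in \cite{BP} and \cite[Theorem 2]{BB}. Up to a common additive constant, one of the following holds: $V_j=\alpha\wp(\ell_j+a_j)$ with $\sum a_j=0$ and $\wp$ possibly degenerate; $V_j=\alpha_je^{\delta\ell_j}$; all $V_j$ are affine; or two of them vanish. In the last two cases $V$ depends on one Cartesian coordinate.

Now let $P$ be nonconstant, so that $V=f(P)$. By \eqref{cx},
\begin{equation}\label{fP}
3aP_z=\psi P_w^2-2Ma',\qquad \psi=2(Mf')'/f'-1 ,
\end{equation}
where $M$ and $\psi$ lie in the field $k$ of functions of $P$. By Section 3.2, $P$ is not a function of a bilinear polynomial in $z,w$. In particular $a'\neq0$.

We have $P_w^2=\delta(z)-2a'P$ for a polynomial $\delta$, so $P_z\in k(z)$. Also $w\notin k(z)$. Otherwise $\delta-2a'P$ would be a square in $k(z)$, which forces $\delta/a'$ to be constant and $P-\const$ to be the square of a polynomial. It follows that $P_z-a''P/a'$, which is linear in $w$, does not depend on $w$. Thus $P=-\frac12a'(z)(w-w_0)^2+P_0(z)$ with $w_0$ constant. Since $P$ is real, after a translation
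\[
P=\alpha z^2w^2+\nu z^2+\bar\nu w^2 .
\]
By \eqref{fP}, $a$ is odd, so $a=-\frac23\alpha z^3-2\bar\nu z$.

If $\alpha=1$, put $\zeta=z^2+\bar\nu$ and $P=\zeta(w^2+\nu)$. The left side of \eqref{fP} is $-4(\zeta-\bar\nu)(\zeta+2\bar\nu)P/\zeta$ and the right side lies in $k[\zeta]$. So $\nu=0$, which is excluded.

Hence $\alpha=0$. Then \eqref{fP} gives $\psi=3$, $M=-3P$ and $f\propto P^{-2/3}$. After a rotation, $V\propto(xy)^{-2/3}$.

\subsection{The linear case: $U$ constant}

We absorb $U$ in $P$. Then \eqref{cx} is the linear system
\begin{equation}\label{drach}
-2PV_{ww}=3(P_wV_w+aV_z),\qquad -2PV_{zz}=3(P_zV_z+bV_w).
\end{equation}
A solution is determined by $V,V_z,V_w,V_{zw}$ at a point. Equation \eqref{comp} reduces to $KV_z=\bar KV_w$.

If $a=0$, then $P$ is bilinear and $K=-2P_w(P_zP_w-PP_{zw})$. The bracket is a real constant, and it vanishes because $\gamma\not\equiv0$. So $P\propto zw$ after a translation, and $V$ is a combination of $(zw)^{-1/2}$, $z^{-1/2}$ and $w^{-1/2}$.

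Let $a\ne0$. If $K\not\equiv0$, the function $u=V_z/V_w=\bar K/K$ is rational, and by \eqref{drach}
\begin{equation}\label{u}
2P(u_z+uu_w)=3(au^3+P_wu^2-P_zu-b).
\end{equation}
So $u$ has no zero or pole along a component of $P=0$ on which $ab\ne0$.

\emph{Some component of $P=0$ is nonisotropic.} Otherwise $P=\pm h(z)\bar h(w)$ with $\deg h=1$ or $2$. Accordingly $a$ is constant or $a'\propto h$. As $A$ is not a cube, $h$ has a root $z_0$ with $a(z_0)\neq0$.

If $z_0$ is double, $\bar K$ has a simple zero on $z=z_0$ and $K$ a multiple one, so $u$ has a pole. If $z_0$ is simple, then $u=-9b/(10P_z)$ on $z=z_0$, and \eqref{u} gives $b^2\propto\bar h^3$. This is impossible, because $\bar h$ then has simple roots.

\emph{Every nonisotropic component $\Gamma$ is characteristic with $p=0$.} If $\Pi=0$ is its reduced equation, this statement means $a\Pi_z^3=b\Pi_w^3$ on $\Gamma$. There are three cases.
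\begin{itemize}
\item $\Gamma$ is multiple. Then $K=-18abP_w+O(\Pi^2)$, so $u=\Pi_z/\Pi_w$ on $\Gamma$, and \eqref{u} gives the claim.
\item $\Gamma$ is simple and $K\equiv0$. On $\Gamma$ we have $P_zK-P_w\bar K=20(aP_z^3-bP_w^3)$.
\item $\Gamma$ is simple and $K\not\equiv0$. The adapted frame is regular at a generic point of $\Gamma$, so $A_3=M\eta$ vanishes to some order $j\ge1$. The closed form $d\log G$ has at most a simple pole, with residue $e$ say. By \eqref{teq} and \eqref{neq}, on $\Gamma$,
\begin{equation}\label{res}
eM_t=A_1,\qquad eM_n=2A_2,\qquad jM_n=-3A_2 .
\end{equation}
If $M_t=0$, then $t$ is tangent to $\Gamma$ and $A_1=A_3=0$. If $M_t\ne0$, then $e=1$ and $M_n=A_2=0$, so $n$ is tangent to $\Gamma$ and $A_0=A_2=A_3=0$. Both cases give the claim.
\end{itemize}

\emph{No component is a circle.} Otherwise, by Lemma \ref{mirror}, we may take $a=\alpha z^3$, $b=\alpha w^3$ and $P=-\frac32\alpha\zeta^2+P_1\zeta+P_0$ with $\zeta=zw$. Then $K/z=\bar K/w$ is a polynomial in $\zeta$, and it vanishes because $\gamma\not\equiv0$. Its coefficients of $\zeta^3$ and $\zeta^0$ are $36\alpha^2P_1$ and $2P_0(P_1^2+24\alpha P_0)$. So $P$ is a monomial in $\zeta$, a contradiction.

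Thus $P$ vanishes on a line $x=0$ with $p=0$. By \eqref{line}, $P=\pm x(c+q+\frac12q''x^2)$, and the line is a simple component. If $K\equiv0$, its restriction to the line gives $c(c-2q)=0$. If $K\not\equiv0$, then \eqref{res} gives $c=0$ or $j(c+q)=3q$.

If $q$ is not constant, it follows that $c=0$. Since circles are excluded, we may then take $q=y$ or $q=y^2$. If $q$ is constant, so is $K$, and $K=0$ by Section 3.2. In all cases the coordinates can be taken real, because $P$ is real. Substitution shows that the solutions of \eqref{drach} are spanned by $1$ and the following functions, which form Drach's systems (g), (c), (b), (h) in the labelling of \cite{Tsig}:
\[
\begin{array}{ll}
c=0,\ q=1:& x^{-2},\quad y,\quad x^2+4y^2;\\
c=0,\ q=y:& x^{-2},\quad y^{-2},\quad r^2;\\
c=0,\ q=y^2:& x^{-2},\quad r^{-1},\quad yr^{-1}x^{-2};\\
c=2q:& x^{-2/3},\quad yx^{-2/3},\quad (3x^2+4y^2)x^{-2/3}.
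\end{array}
\]

\subsection{The case $a=0$}

We show that there are no further solutions with $a=0$. Here $A_3=3A_1$, $A_0=3A_2$ and $B_1=0$. By \eqref{teq}, $\mu=\mu_0(U)M^{-3/4}$. The first equation \eqref{neq} then gives $\kappa=3\lambda A_2-\frac14\lambda\mu+\psi(U)\mu$. Along a level curve $dA_2/dM=\kappa/4$ by \eqref{kill}, so
\[
A_2=\tfrac1{24}\mu+\psi_1(U)M^{1/4}+\psi_2(U)M^{3/4}.
\]
Moreover $16(A_1^2+A_2^2)=|\nabla P|^2$ is an affine function of $P=U-M$.

Since $\gamma\not\equiv0$, we may use $U,M$ as coordinates and let $M\to0$. Then $A_3$ is of order $M^{-3/4}$ and $M_n\sim\frac56\mu$. So $(\log A_3)_n\sim-\frac58\lambda\mu$, whereas \eqref{neq} gives $-\frac18\lambda\mu$.

\section{The general case}

From now on $A$ is not a cube, and none of $A_3$, $\gamma$, $dU$, $a$ vanishes identically. We write $f\asymp h$ when $f/h$ has a finite nonzero limit.

\subsection{Continuation to $M=0$}

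Let $k$ be the field of meromorphic functions of $U$, and put $\cF=k(z,w,e^{i\theta},\mu)$. Let $\chi=\phi''/\phi'^2\in k$ and $W=\phi'(V_{zw}+\lambda\phi'V_zV_w)$. Equations \eqref{cx} and \eqref{comp} become
\begin{gather}
U_{zz}=(\chi-\lambda)U_z^2+\tfrac32\lambda(P_zU_z+bU_w),\qquad U_{zw}=W+(\chi-\lambda)U_zU_w,\label{U2}\\
2(P_wU_z-P_zU_w)W+(3\lambda-\chi)\Delta(U_z,U_w)+\lambda Q_1=0,\label{C}
\end{gather}
together with the conjugate formula for $U_{ww}$. Here $Q_1$ has degree at most two in $U_z,U_w$ and coefficients in $k[z,w]$. Since $\gamma\neq0$, the field $\cF$ is closed under differentiation and $M$ is transcendental over $k$.

By a \emph{Puiseux solution} we mean a complex solution of \eqref{det}, with the same $A$ and $\phi$, on which $z,w,e^{i\theta},\mu$ are meromorphic functions of $(U,\tau)$ near a point of $\tau=0$, where $M=\tau^N$ for some $N\geq1$.

\begin{lemma}\label{reach}
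Given finitely many differential expressions in $V$ that are nonzero elements of $\cF$, there is a Puiseux solution on which none of them vanishes identically.
\end{lemma}

\begin{proof}
Choose a transcendence basis $M,s_1,\dots,s_d$ of $\cF$ over $k$. Near generic values of $(U,s)$, the elements of $\cF$ expand in convergent Laurent series in $\tau=M^{1/N}$. Orders of magnitude refer to these series. The derivations $\partial_t,\partial_n$ become vector fields in the variables $(U,\tau,s)$, and their integral surfaces are solutions of \eqref{det}.

It suffices to find a basis with
\begin{equation}\label{trans}
(s_i)_t/\gamma=o(\lambda)\quad\text{for all }i .
\end{equation}
Indeed, the equations $ds_i/d\tau=N\tau^{N-1}(s_i)_t/\gamma$ are then regular at $\tau=0$, and have first integrals $s_i^0=s_i+O(\tau)$. The field $\mu^{-1}\partial_n$ maps first integrals of $\partial_t$ to first integrals. So the integral surfaces have the form $s^0=s^0(U)$, and a generic one is the required solution.

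(a) \emph{Let $z,w$ be algebraically dependent over $k$.} Then $z,w,e^{i\theta},\kappa$ are algebraic over $k(M)$, and so is $W/\mu$ by \eqref{U2}. If $A_1\ne0$, then \eqref{C} is a nontrivial polynomial equation for $\mu$. If $A_1=0$, then $M\mu\in k$. So $d=0$.

(b) \emph{Let $z,w$ be independent, and $\mu$ algebraic over $k(z,w)$.} In the equation $\mu_t=-\lambda A_3\mu$, the left side is a first harmonic in $\theta$ and the right side has a nonzero third harmonic. So $e^{i\theta}$ is algebraic over $k(z,w)$, and we take the basis $M,z$. We have $z_t/\gamma=-1/(P_z+P_we^{-2i\theta})$. Hence \eqref{trans} holds unless $e^{i\theta}\asymp1$ and $\gamma=O(M)$.

(c) \emph{Let $z,w,\mu$ be independent.} Take the basis $M,z,M\mu$, completed by $e^{i\theta}$ if necessary. As $M\to0$, the point $(z,w)$ tends to a generic point of $P=U$, so $a,b,P_z,P_w\asymp1$. Let $R$ be the larger of $U_z,U_w$. Then $R\to\infty$, because $4U_zU_w=\mu^2$. For $\cD=U_w\partial_z-U_z\partial_w$, equations \eqref{U2} give
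\begin{gather*}
\cD U_z=-WU_z+O(\lambda R^2),\qquad \cD U_w=WU_w+O(\lambda R^2),\\
\cD W=O(\lambda RW)+O(\lambda^2R^3),\qquad \cD\lambda=O(\lambda^2R),\qquad \cD z,\ \cD w=O(R).
\end{gather*}
The right sides are polynomials in $\lambda,W,U_z,U_w$ over $k[z,w]$, and the bounds hold for each monomial.

Suppose that $\lambda R=o(W)$. On such monomials $\cD/W$ then acts, to leading order, as $U_w\partial_{U_w}-U_z\partial_{U_z}$. Applying it up to three times to \eqref{C}, we separate the terms of weights $\pm1,\pm3$. The weights $\pm3$ give $\lambda R^3=o(WR)$. The weights $\pm1$ then give $WR=o(WR)$, which is absurd.

So $W=O(\lambda R)$, and \eqref{C} gives $\Delta(U_z,U_w)=O(R^2)$. Hence $e^{i\theta}\asymp1$ and $A_1=O(M)$. In particular $e^{i\theta}$ is not in the basis. Since $z_t$ and $(M\mu)_t=\mu A_1$ are bounded, \eqref{trans} holds unless $\gamma=O(M)$.

It remains to exclude $e^{i\theta}\asymp1$, $\gamma=O(M)$ in (b) and (c). In that case $\partial_t$ does not lower orders, so $\kappa$ and $\lambda A_3=-\mu_t/\mu$ are bounded. Thus $A_1$ and $A_3$ tend to zero. The limit points fill an open set and $A$ is not a cube, so $A_2\asymp1$. For any $f\asymp M^j$ we have
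\[
(\log f)_n=\lambda\bigl(jM_n+o(1)+o(\mu)\bigr),\qquad M_n=\mu+O(1).
\]
In (c) this uses $(M\mu)_n=O(\lambda)$, which follows from \eqref{neq}. Apply it to $A_3\asymp M^j$, where $j\ge1$. By \eqref{neq}, $\mu$ is bounded and $jM_n\sim-3A_2$. Then $G\asymp M^{j'}$ with $j'\ge1$, and $j'M_n\sim2A_2$. These two relations are incompatible.
\end{proof}

\subsection{The curve $M=0$ is a straight line}

\begin{lemma}\label{straight}
On a Puiseux solution with $A_3\not\equiv0$, the locus $\tau=0$ is mapped into a straight characteristic line $x=0$ with $p\ne0$. Near it $V$ is a series in fractional powers of $x$ of one of two types, both with $V_0'\ne0$:
\begin{enumerate}
\item[\rm(I)] $V=V_0(y)+v(y)x^{1/2}+V_1(y)x+V_{3/2}(y)x^{3/2}+\dots$, where $v\ne0$;
\item[\rm(II)] $V=V_0(y)+o(x)$, where $c=0$ and $g=0$ on the line.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: $z$ and $w$ stay finite.} Suppose $z\to\infty$ as $\tau\to0$. Since $P\to U$, either $w\to\infty$, or $w$ tends to a root of the leading coefficient of $P$ in $z$, which does not depend on $U$.

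Use $U$ and a root of $1/z$ as coordinates. Then $\partial_w=U_w\partial_U$, so $P_w\sim U_w$ and $(MV_w)_w=o(U_wV_w)$. The same reasoning applies with $z$ and $w$ exchanged. So \eqref{cx} gives
\begin{equation}\label{inf}
P_w^2\sim-3aP_z,\qquad P_z^2\sim-3bP_w,\qquad dw^3/b\sim-dz^3/a ,
\end{equation}
the last relation holding along a level curve. We compare orders in $\tau$ in that relation.

Let $\deg a=3$. Then $P$ contains $z^2w^2$, so $w\not\to\infty$, and $w$ must tend to a triple root of $b$. We may take $a=z^3$ and $b=w^3$, and then $zw\asymp1$. Since $P$ is bounded and real, $P=-\frac32(zw)^2+P_1zw+P_0$. Now \eqref{inf} gives $P_1=0$, so $A\propto L^3$.

Let $d=\deg a<3$. Then $w\asymp z$, and \eqref{inf} says that $A/z^d$ tends to a cube that is nonzero on $t$. But $A(t,t,t)$ has degree at most $\max(d,1)$ in $L$, and $L=o(z)$ on $t$. So $d=0$. Then $P$ is bilinear with bounded gradient, so $A$ is constant and is a cube.

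Both cases are excluded. Hence $\tau=0$ is mapped onto a curve $\Gamma$, along which $P=U$ varies.

\emph{Step 2: bounded gradient.} Suppose that $\nabla V$ is bounded as $\tau\to0$. This is automatic if $\Gamma$ is isotropic. Indeed, on $z=z_0$ the first equation \eqref{cx} shows that $aV_z$ has a finite nonzero limit, while $V_z=o(1/(z-z_0))$.

On $\Gamma$ we have $2M_wV_w=P_wV_w+3aV_z$. If $V_w=0$ there, then $V_z\,dz\ne0$ along $\Gamma$ and $a\equiv0$. So $V_w\neq0$, and likewise $V_z\ne0$. Thus the adapted frame has a limit, $\mu\asymp1$ and $G\asymp M$.

Derivatives of bounded functions are $o(\lambda)$. So $\kappa=o(\lambda)$, and $A_3=M\eta\asymp M^j$ with $j>0$. By \eqref{neq}, $M_n=2A_2$ and $jM_n=-3A_2$ on $\Gamma$. Therefore $M_n=A_2=A_3=0$ and $A_0=\mu\ne0$ on $\Gamma$.

Suppose $\omega^t\neq0$ along $\Gamma$. Then $dM=0$ gives $A_1=0$ as well. Write $d\theta=\nu\omega^t$. Differentiating $A_1=A_2=A_3=0$ along $\Gamma$ by \eqref{kill}, we obtain $B_2=B_1=C_1=0$ and $(B_0,C_0,D)=A_0(\nu,\nu^2,\nu^3)$. This says that $A$ is a cube.

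So $n$ is tangent to $\Gamma$. In its own frame, $\Gamma$ is then characteristic with $c=0$ and $p=-P_\sigma\ne0$. Moreover $V=V_0+o(s)$, and $g=0$ on $\Gamma$. The first two equations \eqref{normal} give $g^n=qV_0's+o(s)$ and $g^t=o(s)$. The third gives $-\kappa q=6\kappa q$. If $\kappa\ne0$, then $q=\beta=0$, and $p=0$ by \eqref{char2}. So $\kappa=0$, and we have type (II).

\emph{Step 3: unbounded gradient.} Now $V=V_0+vs^\alpha+\dots$ with $0<\alpha<1$, and we work in the frame of $\Gamma$. Since $M\asymp s^\alpha$, we have $g^n\asymp s^\alpha$ and $g^t\asymp s^{2\alpha-1}$. By \eqref{normal}, $g^t=t_0(\sigma)+O(s^\alpha)$, and $A_1=0$ on $\Gamma$. So $\alpha=\frac12$, $t_0\ne0$ and $p\neq0$.

The first term $V_\delta s^\delta$ with $2\delta\notin\mathbb Z$ would give $(\delta+\frac12)pvV_\delta=0$ in the last equation \eqref{normal}. So there is no such term. Let $V_1$ be the coefficient of $s$. The first two equations give
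\[
g^n=pv\,s^{1/2}+(pV_1+qV_0')s+\dots,\qquad g^t=t_0+2qv\,s^{1/2}+(2qV_1-\kappa t_0)s+\dots
\]
The third equation at orders $0,\frac12,1$ and the fourth at orders $0,\frac12$ give
\begin{gather}
t_0'=cV_0',\qquad \beta v'=(\tfrac32\kappa p-\tfrac54\beta')v,\label{R1}\\
\beta V_1'+(\tfrac32\beta'-2\kappa p)V_1=(\kappa t_0)'+\kappa(q+3\beta)V_0',\label{R2}\\
pv^2+2t_0V_0'=0,\qquad 3pV_1+5qV_0'+2t_0v'/v=0 .\label{R3}
\end{gather}

Suppose $\kappa\ne0$. The tangent lines of $\Gamma$ satisfy $A(t,t,t)=c$, so $\Gamma$ is algebraic. By \eqref{char2}, $\beta\ne0$ and $Y$ is not constant. Equations \eqref{R1} and \eqref{R3} give $v^2\propto\kappa^3\beta^2$ and $t_0V_0'\propto Y'$.

Let a dot denote $Yd/dY$, and put $Z=t_0/\beta+V_0$. The last equation \eqref{R3} becomes $\beta V_1/\kappa=-t_0-\frac53\beta\dot Z$, and \eqref{R2} then reduces to
\[
\ddot Z+\dot Z=-\tfrac35\dot V_0 .
\]
Consider a pole of $Y$ on the compactified curve.
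\begin{itemize}
\item If $c\neq0$, then $t_0\sim cV_0\asymp Y^{1/2}$ and $Z\sim-\frac25V_0$. So $(\beta,q)\to(-5c/7,\,c/7)$.
\item If $c=0$, then $t_0$ is constant, $V_0\asymp Y$ and $Z\sim-\frac3{10}V_0$. So $\beta=2q\asymp Y^{-1}\asymp\kappa^{-1/2}$.
\end{itemize}
In both cases $\kappa\to\infty$. If $\theta$ stayed finite, so would the point of $\Gamma$, since $d\sigma=d\theta/\kappa$. Then $Y=B_0^2\beta$ would be finite too. Hence $e^{i\theta}\to0$ or $\infty$, and $\kappa'/\kappa^2=d\log\kappa/d\theta$ tends to a number $\omega\ne0$.

We now compute leading terms in \eqref{char}, rescaling $A$ for convenience. If $(\beta,q)\to(-5,1)$, we find
\[
B_1\sim\tfrac52\omega\kappa,\quad B_2\sim\kappa,\quad C_0/\kappa^2\to\tfrac52\omega^2+4,\quad C_1/\kappa^2\to3\omega .
\]
The last two equations \eqref{char} require $\omega^2=-1$ and $\omega^2=-\frac8{17}$. If $(\beta,q)\sim(2,1)\kappa^{-1/2}$, we find
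\[
\frac{B_1}{\kappa^{1/2}}\to-\frac\omega2,\quad \frac{B_2}{\kappa^{1/2}}\to1-\frac{\omega^2}{12},\quad
\frac{C_0}{\kappa^{3/2}}\to-3-\frac{\omega^2}6,\quad \frac{C_1}{\kappa^{3/2}}\to-\frac\omega4-\frac{\omega^3}{48}.
\]
The same two equations require $\omega^2=-\frac{204}{11}$ and $(\omega^2+18)(9\omega^2+4)=0$. Both cases are impossible. So $\kappa=0$, and we have type (I).
\end{proof}

\subsection{The classification}

The following lemma is proved in the Appendix.

\begin{lemma}\label{sep}
If $A$ is not a cube, a solution of type {\rm(I)} or {\rm(II)} is central, or separates in Cartesian coordinates, or is homogeneous of degree $-2$ about some point up to an additive constant.
\end{lemma}

We can now state the main result.

\begin{theorem}
Let $V$ be real analytic, and let the Hamiltonian \eqref{H} have an integral of order three. After a Euclidean motion and the addition of a constant, $V$ has locally one of the separable forms
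\begin{enumerate}
\item[\rm(S1)] $V(r)$,\qquad {\rm(S2)} $V_1(x)+V_2(y)$,\qquad {\rm(S3)} $S(\vartheta)/r^2$,
\item[\rm(S4)] $\dfrac{\alpha_1}r+\dfrac{\alpha_2}{x^2}+\dfrac{\alpha_3y}{rx^2}$,\qquad
{\rm(S5)} $\dfrac{\alpha_1+\alpha_2\sqrt{r+x}+\alpha_3\sqrt{r-x}}r$,
\end{enumerate}
or belongs to one of the following families, in which $\ell_1=x$ and $\ell_{2,3}=\frac12(-x\pm\sqrt3y)$:
\begin{enumerate}
\item[\rm(N1)] $\alpha\sum_j\wp(\ell_j+a_j)$, with $\sum_ja_j=0$ and $\wp$ possibly degenerate (Calogero);
\item[\rm(N2)] $\sum_j\alpha_je^{\delta\ell_j}$ (Toda);
\item[\rm(N3)] $x^{-2/3}\bigl(\alpha_1+\alpha_2y+\alpha_3(3x^2+4y^2)\bigr)$ (Drach, Holt);
\item[\rm(N4)] $\alpha(xy)^{-2/3}$ (Fokas--Lagerstrom);
\item[\rm(N5)] $\alpha_1r^{-2}+\bigl(\alpha_2e^{\sqrt3\vartheta}+\alpha_3e^{-\sqrt3\vartheta}\bigr)r^{-3}$ (Drach);
\item[\rm(N6)] $(F''+F)\,r^{-3}$, where $F(\vartheta)$ satisfies $F''^2-2F'^2-3F^2=\const$.
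\end{enumerate}
In {\rm(N1)} and {\rm(N2)} the constants may be complex, provided $V$ is real. Conversely, every potential {\rm(N1)--(N6)} has an integral of order three.
\end{theorem}

\begin{proof}
Section 3 proves the statement in the degenerate cases. In the general case consider the three sets of functions
\[
\{V_{xx}-V_{yy},\,V_{xy}\},\qquad \{V_x,\,V_y,\,xV_y-yV_x\},\qquad \{1,\,V_x,\,V_y,\,xV_x+yV_y+2V\}.
\]
Suppose each set is linearly independent over the constants. Then for each of them some determinant of partial derivatives is a nonzero element of $\cF$. By Lemma \ref{reach}, there is a Puiseux solution on which these determinants and $A_3$ do not vanish identically. This contradicts Lemmas \ref{straight} and \ref{sep}.

So one of the sets is linearly dependent. As $V$ is real, the relation can be taken real, and $V$ is of the form (S1), (S2) or (S3).

For the converse, the integral is \eqref{X3} for (N1) and (N2), and \eqref{polar} for (N5) and (N6). For (N3) and (N4) it is, respectively,
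\[
3p_1^2p_2+2p_2^3+9x(V_yp_1-V_xp_2),\qquad Lp_1p_2+2V(xp_1-yp_2).\qedhere
\]
\end{proof}

\section{Conclusion}

All six families (N1)--(N6) were known \cite{Drach,FL,Holt,Thompson,Hiet,KR,Tsig}. What is new is that there are no others. The classical superintegrable potential of \cite{PW} is the case $\alpha_3=0$ of (N3).

Among the separable forms, (S1) has the integral $L^3$, while (S4) and (S5) are quadratically superintegrable and occur in Drach's list. The potentials (S2) and (S3) that actually have a third order integral were determined in \cite{GW,Gravel,TW}. Together with those papers, Theorem 1 thus describes all classical systems \eqref{H} with a third order integral.

Two related problems are not settled here. We used the reality of $V$, and Drach's list contains further complex systems. In quantum mechanics the equation $g\cdot\nabla V=0$ acquires a term of order $\hbar^2$, so our argument does not apply.

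\appendix
\section*{Appendix: Proof of Lemma \ref{sep}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Write $V=\sum V_\alpha x^\alpha$, $g^n=\sum n_\alpha x^\alpha$ and $g^t=\sum t_\alpha x^\alpha$, with $n_0=0$. We freely translate and rescale the coordinates, rescale $V$ and $X$, and continue the coefficients analytically in $y$. For $\alpha>0$, equations \eqref{normal} and \eqref{line} give
\begin{align}
n_\alpha&=pV_\alpha+\bigl(qV_{\alpha-1}'-\tfrac13p'V_{\alpha-2}'\bigr)/\alpha,\notag\\
t_\alpha&=2qV_\alpha-\bigl(n_{\alpha-1}'+\tfrac23(\alpha-1)p'V_{\alpha-1}+2q'V_{\alpha-2}'-\tfrac13p''V_{\alpha-3}'\bigr)/\alpha,\notag\\
t_\alpha'&=cV_\alpha'-\alpha q'V_\alpha+\tfrac16(\alpha-1)p''V_{\alpha-1}+\tfrac32q''V_{\alpha-2}'-\tfrac16p'''V_{\alpha-3}'.\tag{S$_\alpha$}
\end{align}
We denote by (E$_\alpha$) the coefficient of $x^\alpha$ in $g^nV_x+g^tV_y=0$. For $\alpha>1$, eliminating $n_\alpha$ and $t_\alpha$ gives
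\begin{equation}\label{tr}
\alpha\bigl(\beta V_\alpha'+(\alpha+2)q'V_\alpha\bigr)=\cL_{\alpha-1}V_{\alpha-1}+\dots,
\end{equation}
where the dots involve only derivatives of $V_{\alpha-2}$ and $V_{\alpha-3}$, and
\[
\cL_\alpha f=(pf)''+\tfrac23\alpha(p'f)'+\tfrac16\alpha(\alpha+1)p''f .
\]
The operator $\cL_\alpha$ is Fuchsian. At $y=0$ or $\infty$, if $p\asymp y^l$, its solutions behave like $y^e$ with
\begin{equation}\label{exp}
\begin{array}{c|cccc}
l&0&1&2&3\\\hline
e&0,\ 1&0,\ -1-\frac23\alpha&-1-\frac13\alpha,\ -2-\alpha&-2-\alpha,\ -3-\alpha
\end{array}
\end{equation}

\subsection*{A.1 Type (I)}

Equation (E$_{\alpha-1/2}$) expresses $(\alpha+\frac12)pvV_\alpha$ through lower coefficients. In particular
\begin{equation}\label{E1}
2pvV_{3/2}+\tfrac73qvv'+pV_1^2+3qV_1V_0'+t_0V_1'=0 .
\end{equation}
Induction on $\alpha$ gives two criteria.
\begin{itemize}
\item[(C)] Let $q$ and $v$ be constant. Suppose that either $c=p''=0$ and $V_0'\propto p$, or $q=p'=0$. Then all $V_\alpha$ with $\alpha>0$ are constant, so $V$ separates in Cartesian coordinates.
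\item[(P)] Let $c=0$, let $p,q$ be multiples of $y^2$, and let $v\propto y^{-5/2}$. Then $V_\alpha\propto y^{-2-\alpha}$, so $V$ is homogeneous of degree $-2$.
\end{itemize}
If $\beta\not\equiv0$, then \eqref{R1} and \eqref{R2} show that $v\beta^{5/4}$ and $V_1\beta^{3/2}$ are constant.

\medskip\noindent\emph{Case 1: $\beta$ is a nonzero constant.} Then $v$ and $V_1$ are constant. If $q\neq0$, \eqref{R3} gives $V_0'\propto p$, so $t_0$ is constant and $c=0$. If $q=0$, it gives $V_1=0$. In both cases $V_{3/2}$ is constant by \eqref{E1}, and \eqref{tr} with $\alpha=\frac32$ gives $p''=0$.

If $q=0$, then $V_{3/2}=0$, $V_2$ is constant, and (E$_{3/2}$) reads $\frac52pV_2=\frac{35}{36}p'V_0'$. Here $p'\ne0$ would again give $c=0$, contrary to $\beta\neq0$. So (C) applies in both cases.

\medskip\noindent\emph{Case 2: $\beta$ is not constant.} By \eqref{R3},
\[
p\propto\beta^{5/2}t_0V_0',\qquad (t_0/\beta+V_0)'=\const\cdot t_0V_0' .
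\]
If $c=0$, then $V_0$ is affine in $1/\beta$ and $p\propto\beta^{1/2}\beta'$. So $\beta\propto y^2$, and (P) applies.

Let $c\ne0$. Then $t_0/\beta=\nu_2t_0^2-t_0/c+\nu_0$ with constants $\nu_0,\nu_2$. If $\nu_0\ne0$, one solution of this equation has $t_0\asymp\beta$ at a root of $\beta$. It gives $p\asymp\beta^{7/2}\beta'$, which is impossible. The other solution, if there is one, has $t_0\asymp1/\beta$ and forces $\beta\propto y^2$. But then the discriminant is not a square in $\mathbb C(y)$, so both solutions are branches of $t_0$.

Hence $\nu_0=0$, which gives $t_0\propto q/\beta$, $\beta\propto y^2$ and $p\propto q$. By \eqref{E1}, $V_{3/2}\propto y^{-7/2}$, so \eqref{tr} requires $\cL_{1/2}v=0$. But $\cL_{1/2}v=p(0)v''\neq0$.

\medskip\noindent\emph{Case 3: $\beta=0$ and $c=0$.} Then $t_0$ is constant, $3pV_1=-2t_0v'/v$, and $\cL_\alpha V_\alpha=0$ for $\alpha=\frac12,1,\frac32$.

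At a simple root of $p$, \eqref{exp} shows that $V_1$ cannot behave like a simple or a double pole. So $v$ is regular there, with $v\ne0$ and $v'=0$. Then $\cL_{1/2}v=0$ gives $p''=0$ at that root. Since $A$ is not a cube, this leaves $p=y$ and $p=y^2$.

If $p=y$, then $v$ is constant and (C) applies. If $p=y^2$, then $v$ has no zeros for $y\neq0$, so $v\propto y^{-5/2}$ or $y^{-7/6}$. In the first case (P) applies. In the second, $V_1=\frac79t_0y^{-3}$, and \eqref{E1} makes $V_{3/2}$ a nonzero multiple of $y^{-29/6}$. This contradicts \eqref{exp}.

\medskip\noindent\emph{Case 4: $\beta=0$ and $c\ne0$.} Now
\[
\cL_{1/2}v=0,\qquad (t_0^2)'=-cpv^2,\qquad 6pV_1=-4t_0v'/v-5t_0',\qquad \cL_1V_1=-\tfrac12t_0''' .
\]
Some branch of $pv^2$ is nonintegrable at a root of $p$ or at infinity. Indeed, suppose all branches are integrable at all roots. By \eqref{exp}, $v$ is then a polynomial, multiplied by $y^{-7/6}$ if $p$ has a double root at $0$. So $pv^2$ is nonintegrable at infinity.

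At such a point let $p\asymp y^l$ and $v\asymp y^e$. Then $t_0\asymp y^m$ with $m=e+\frac12(l+1)$. The equation for $V_1$ requires
\[
(4e+5m)\bigl[(m-1)(m-2)+\tfrac23l(m-2)+\tfrac13l(l-1)\bigr]=3m(m-1)(m-2).
\]
This fails for each of the eight pairs allowed by \eqref{exp}, namely
\[
(l,m)=(0,\tfrac12),\ (0,\tfrac32),\ (1,1),\ (1,-\tfrac13),\ (2,\tfrac13),\ (2,-1),\ (3,-\tfrac12),\ (3,-\tfrac32).
\]

\subsection*{A.2 Type (II) with $q\ne0$}

Put $f=V_0'$. We shall compare $V$ with the exact solutions
\begin{equation}\label{models}
\begin{array}{c|cccc}
V&y&y^{-2}&r^2&r^{-1}\\\hline
q\text{ any multiple of}&1&y&y&y^2\\
p\text{ any combination of}&1,\ y&1,\ y^2&y,\ y^3&y^2,\ y^3
\end{array}
\end{equation}
In each of them $X$ is the product of $p_1$ or $L$ with a second order integral whose potential term vanishes on $x=0$.

Equation (E$_\alpha$) expresses $(\alpha+2)qfV_\alpha$ through lower coefficients. So only integer powers occur, and $V$ is determined by $f,p,q$. Equations (E$_2$) and (S$_2$) give $t_2=-2qV_2$ and
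\begin{equation}\label{o2}
8qV_2=qf'+3q'f,\qquad 4qV_2'=-3q''f .
\end{equation}
Hence $f$ is a combination of $1,y$ if $q=1$; of $y,y^{-3}$ if $q=y$; of $y^{-2},y^{-3}$ if $q=y^2$; and of $y^4/q^3,(1+y)^4/q^3$ if $q=y(1+y)$.

We have $n_2=pV_2-\frac16p'f$ and $t_3=2qV_3+T$, where $T=-\frac13n_2'-\frac49p'V_2+\frac19p''f$. Equations (E$_3$) and (S$_3$) are
\begin{equation}\label{o3}
5qV_3=-T-2n_2V_2/f,\qquad 2qV_3'+5q'V_3+T'=\tfrac13p''V_2-\tfrac16p'''f .
\end{equation}
Together they form a linear equation for $p$. At $y=0$ or $\infty$ let $(q,f,p)\sim(y^j,y^m,y^l)$. Put $\omega=(m+3j)/8$, $\nu=\omega-l/6$, $e=l+m-2$ and $T_0=-\frac13\nu(e+1)-\frac49l\omega+\frac19l(l-1)$. The indicial equation is
\[
3(e-j)T_0-2(2e+3j)\nu\omega=\tfrac56l(l-1)(2\omega-l+2).
\]
Its solutions $l\in\{0,1,2,3\}$ are
\[
\begin{array}{c|cccccc}
(j,m)&(0,0)&(0,1)&(1,1)&(1,-3)&(2,-2)&(2,-3)\\\hline
l&0,1,2&1&1,3&0,2&1,2,3&2
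\end{array}
\]
In particular $p$ vanishes at each zero of $f$. If $q=y$ or $y(1+y)$ and both basis functions occur in $f$, then $f$ has four zeros, or it has three zeros and $\deg p=2$. This is impossible.

When $q$ and $f$ are monomials, the equation for $p$ is of Euler type. The table therefore leaves only the data of \eqref{models} and the following six cases.

\begin{enumerate}
\item $q=1$, $f=y$, $p\propto y$. By induction all $V_\alpha$ with $\alpha>0$ are constant.

\item $q=y^2$, $f=y^{-3}$, $p\propto y^2$. By induction $V$ is homogeneous of degree $-2$.

\item $q=f=1$, $\deg p=2$. Here $V_2=0$ and $V_3=-p''/30$. Equation (E$_4$) is
\[
4qfV_4+3n_2V_3+2n_3V_2+t_4f+t_2V_2'=0 .
\]
It gives $t_4=-\frac13p'V_3$, whereas (S$_4$) requires $t_4'=\frac12p''V_3$. This is impossible.

\item $q=y^2$, $f=y^{-2}$, $p\sim y$ at $0$. As $y\to0$ we have $V_3\sim-\frac1{15}y^{-5}$, and (E$_4$) gives $qV_4\sim-\frac5{12}V_3$ and $t_4\sim-\frac13V_3$. The two sides of (S$_4$) behave like $\frac53V_3/y$ and $\frac{10}3V_3/y$. This is impossible.

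\item $q=y^2$, $f=(y-1)/y^3$, $p=\nu y^2(y-1)$. Here $V_3=\nu y^{-5}/96$. By \eqref{tr}, all coefficients are regular at $y=1$, where $f=p=V_2'=0$ and $V_2=\frac18$. At that point (E$_5$) reduces to $-\frac32qV_2V_3'=0$, which is false.

\item $q=y(1+y)$, $f=y/(1+y)^3$, $p=\pi_1y+\pi_2y^2+\pi_3y^3$. Here $V_2=\frac12(1+y)^{-3}$. The first equation \eqref{o3} gives $30V_3=(\pi_2-2\pi_1)(1+y)^{-5}$, and the second, at $y=0$, gives $\pi_2=2\pi_1$. So $V_3=0$. Then (E$_4$) gives $t_4=-4qV_4-2V_2$ and $V_4\sim-5/(16y)$ at $0$. The right side of (S$_4$) has a pole at $0$ and the left side does not. This is impossible.
\end{enumerate}

\subsection*{A.3 Type (II) with $q=0$}

A first exponent $\alpha\in(1,2)$ would give $pV_\alpha^2=0$. So $V=V_0+V_2x^2+o(x^2)$, and \eqref{o3} holds with $q=0$ and $t_3=T$. Put $u=2V_2/f$ and $m=n_2/f=\frac12pu-\frac16p'$. Then $t_3=-un_2$ and
\begin{equation}\label{par}
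n_2'=f\bigl(3um-\tfrac23p'u+\tfrac13p''\bigr),\qquad mu'=-3u^2m+\tfrac23p'u^2-\tfrac12p''u+\tfrac16p''' .
\end{equation}

\medskip\noindent\emph{Uniqueness.} Let $\delta x^\alpha$ be the first difference between two solutions with the same $p,V_0,V_2$, or the first term of one solution with $2<\alpha<4$. By \eqref{tr} and (E$_{\alpha+1}$),
\begin{equation}\label{del}
\cL_\alpha\delta=0,\qquad (p\delta)'+\tfrac23\alpha p'\delta=(\alpha+1)(\alpha m+pu)\delta .
\end{equation}
Say that the point $y=0$ has type $(l,u_0)$ if $p\asymp y^l$ and $yu\to u_0$ there. The second equation \eqref{del} then gives $\delta\asymp y^e$, with
\[
e=(\alpha+1)\bigl(\alpha(\tfrac12u_0-\tfrac16l)+u_0\bigr)-l(1+\tfrac23\alpha).
\]
For $\alpha>2$ this is not an exponent in \eqref{exp} if the type is one of
\begin{equation}\label{types}
(0,\tfrac13),\quad(1,0),\quad(1,\tfrac19),\quad(1,1),\quad(2,0),\quad(2,\tfrac89),\quad(2,1).
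\end{equation}
So if some point has one of these types, $V$ is determined by $p,V_0,V_2$ and has no exponents in $(2,4)$. Equation (E$_5$) is then
\begin{equation}\label{E5}
4n_2V_4+2n_4V_2+t_5f+t_3V_2'=0,\qquad n_4=pV_4-\tfrac1{12}p'V_2' .
\end{equation}
This has two consequences.
\begin{itemize}
\item[(A)] \emph{There is no point of type $(0,\frac13)$.} At such a point \eqref{par} gives $n_2\asymp y$, $f\asymp y^2$, $V_2\asymp y$ and $t_3\asymp1$. By \eqref{tr}, $V_4$ is regular. So \eqref{E5} fails at $y=0$.

\item[(B)] \emph{At a point of type $(1,1)$ or $(1,\frac19)$ where $u$ is meromorphic, $V_2'=0$.} Here $f\asymp y$ and $V_2\asymp1$ are holomorphic. By \eqref{tr}, $V_4$ is a holomorphic function plus $y^{-11/3}$ times a holomorphic function. The second part satisfies \eqref{del}, so it vanishes. At $y=0$, \eqref{E5} now reads $(\frac16-u_0)p'V_2V_2'=0$.
\end{itemize}

If $u\equiv0$, then \eqref{par} gives $p'''=0$ and $f\propto p'^{-3}$. A root of $p$ has type $(1,0)$ or $(2,0)$, so $V$ is $y$ or $y^{-2}$ by \eqref{models}. Otherwise put $\xi=y-1/u$. The second equation \eqref{par} becomes
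\begin{equation}\label{xi}
\bigl(p(y)+\tfrac13p'(y)(\xi-y)\bigr)\,\xi'=-2p(\xi).
\end{equation}

\medskip\noindent\emph{Case 1: $\xi$ is constant.} We may take $\xi=0$ and $p=\pi_1y+\pi_2y^2+\pi_3y^3$. By \eqref{par}, $V_2\propto(2\pi_1+\pi_2y)^{-3}$. If $\pi_1\ne0$, then $\pi_2=0$ by (B). Uniqueness and \eqref{models} now give $V\propto r^2$ if $\pi_1\neq0$, and $V\propto r^{-1}$ if $\pi_1=0$.

\medskip\noindent\emph{Case 2: $\xi$ is not constant.} Take $\xi$ as the independent variable. Then \eqref{xi} is a Riccati equation. The substitution $u=-\frac23\psi'/\psi$ turns it into
\begin{equation}\label{psi}
p\psi''-\tfrac13p'\psi'+\tfrac18p''\psi=0,\qquad p=p(\xi).
\end{equation}
This equation is covariant under M\"obius transformations, with $p$ a binary cubic and $\psi$ homogeneous of degree $\frac32$. Its exponents at a simple root of $p$ are $0$ and $\frac43$. A finite zero of $\psi$ with $p\ne0$ would be a point of type $(0,\frac13)$. By (A), no branch of $\psi$ has such a zero.

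Suppose that $p$ has three distinct roots on the projective line. The three exponent differences equal $\frac43$. By Schwarz's list \cite{Schwarz,Kimura}, the projective monodromy group is then tetrahedral. So $\psi$ has a finite number $N\ge4$ of branches up to proportionality.

Let $\Psi$ be their product, so that $\Psi'/\Psi$ is rational. At each finite root at most one factor vanishes. Hence $\Psi$ grows at infinity with exponent at most $\frac43\deg p$. On the other hand, all factors but at most one grow like $\xi^{3/2}$, and the remaining one grows at least like $\xi^{1/6}$. This gives $\frac32(N-1)<4$, a contradiction.

Since $A$ is not a cube, $p$ therefore has one double and one simple root. Write $p=\Lambda_1^2\Lambda_2$ with linear forms $\Lambda_1,\Lambda_2$. Then $\psi=\nu_1\Lambda_1^{3/2}+\nu_2\Lambda_1^{1/6}\Lambda_2^{4/3}$. If $\nu_1\nu_2\neq0$ there are forbidden zeros, and if $\nu_2=0$ then $y$ is constant. So $\nu_1=0$, and three cases remain.
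\begin{itemize}
\item $p=y$, $u=1/(9y)$, $f\propto y$. The potential $x^2+9y^2$ is an exact solution with these data. By uniqueness, $V$ is a multiple of it.

\item $p=y^2$, $u=8/(9y)$, $f\propto y^{-3}$. These data are invariant under $V\mapsto\nu^2V(\nu x,\nu y)$. By uniqueness, $V$ is homogeneous of degree $-2$.

\item $p=y(1-y)^2$, $u=(1-9y)/(9y(1-y))$. Then $t_3=\frac29(1-y)V_2$, and (S$_3$) at $y=0$ gives $V_2'=-5V_2\ne0$. This contradicts (B).
\end{itemize}
This completes the proof of Lemma \ref{sep}.\hfill$\square$

\end{document}
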